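\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\title{On the leading constant of $r(4,t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $r(4,t)$ be the least $n$ such that each graph on $n$ vertices has a clique on four vertices or an independent set on $t$ vertices. This number is known to have order $t^3/\log^2 t$, but the constants obtained so far in the lower bound are either unspecified or smaller than $10^{-1900}$. We prove that
\[ r(4,t)\ \ge\ \frac{t^3}{5000\log^2 t} \]
for all large $t$. This determines the least independence number of an $n$-vertex $K_4$-free graph up to a factor less than $14$.
\end{abstract}

\section{Introduction}

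The \emph{Ramsey number} $r(s,t)$ is the least $n$ such that each graph on $n$ vertices has a clique on $s$ vertices or an independent set on $t$ vertices. For fixed $s$ and growing $t$, one asks first for the power of $t$ in $r(s,t)$, then for the power of $\log t$, and finally for the constant. This paper concerns the last question for $s=4$.

The bound $r(s,t)=O(t^{s-1})$ of Erd\H{o}s and Szekeres~\cite{ES} was improved by a factor $(\log t)^{s-2}$ by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. Shearer~\cite{She} and Li, Rousseau and Zang~\cite{LRZ} obtained the leading constant $1$, and Ma and Yang~\cite{MY} recently reduced it to $1/(s-2)!$. In particular,
\begin{equation}\label{upper}
r(4,t)\le \Bigl(\frac12+o(1)\Bigr)\frac{t^3}{\log^2 t}.
\end{equation}

Kim~\cite{Kim} showed that $r(3,t)$ has order $t^2/\log t$. After several improvements of his constant, most recently by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} and by Hefty, Horn, King and Pfender~\cite{HHKP}, the bounds on $r(3,t)$ differ by a factor $2+o(1)$.

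Mattheus and Verstraete~\cite{MV} used Hermitian unitals to prove $r(4,t)=\Omega(t^3/\log^4t)$, and conjectured that $r(4,t)$ has order $t^3/\log^2t$. Brada\v{c}~\cite{Br} then found the power of $t$ for every $s$. The power of $\log t$ was found in~\cite{OA} for $s\ge5$, and the case $s=4$ was deduced from this by Chen~\cite{Chen0} and by Lin and Zhang~\cite{LZ}. The conjecture of Mattheus and Verstraete was proved independently by Chen~\cite{Chen}, using a binary tree of projective planes, and by Shangguan~\cite{Sha}, using the dual split Cayley hexagon. Neither paper tries to obtain a good constant. In~\cite{Sha} it is unspecified, and the proof in~\cite{Chen} gives $1/(8A^3)$ with $A\ge40^{401}$, which is less than $10^{-1900}$. We prove the following.

\begin{theorem}\label{thm:main}
For all sufficiently large $t$,
\[ r(4,t)\ge\frac{t^3}{5000\log^2t}. \]
\end{theorem}

Let $f(n)$ be the least independence number of a $K_4$-free graph on $n$ vertices. Inverting (\ref{upper}) and Theorem~\ref{thm:main} gives the constants $(2/9)^{1/3}$ and $(5000/9)^{1/3}$, and hence the following bounds.

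\begin{theorem}\label{thm:alpha}
For all sufficiently large $n$,
\[ 0.6\,n^{1/3}(\log n)^{2/3}\le f(n)\le 8.23\,n^{1/3}(\log n)^{2/3}. \]
\end{theorem}

We do not determine the leading constant of $r(4,t)$: a factor $2500$ remains between Theorem~\ref{thm:main} and (\ref{upper}). Our estimate for the independence number of the graph we construct is, however, within a factor $1.2$ of the truth; see Section~\ref{sec:remarks}.

The construction is a modification of Chen's~\cite[Section 2]{Chen}. The binary tree, the independent labels in projective planes, and the rule that deletes a pair with two ``hits'' are his. So are the use of heavy points and lines in Section~\ref{sec:structure} and the weighted count in Lemma~\ref{lem:deep}. We change the construction in two ways. First, each plane is thinned once, instead of separately at each vertex. For a given edge density and probability of a hit, this makes the independent sets formed by vertices with a common label much smaller. Second, the probability of a hit stays constant on the upper levels of the tree, and the resulting exponential loss of edges is offset by increasing the density.

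The main work is a first moment estimate that is precise enough to exploit these changes. We combine the exposure argument of Alon and R\"odl~\cite{AR} with Finner's inequality~\cite{Fi}, used as in the proof by Lubetzky and Zhao~\cite{LuZ} of an inequality of Galvin and Tetali. We then show that vertices sharing a label are unlikely enough to pay for the edges missing between them.

\subsection{Organization}

In Section~\ref{sec:planes} we fix the parameters and choose the thinned planes. In Section~\ref{sec:graph} we define a random $K_4$-free graph $G$ whose vertices are the leaves of a binary tree. We attach to each set of vertices a cost at each node of the tree, and show that an independent set costs at most $2+o(1)$ per vertex. These costs are reduced by the deletion rule, and in Section~\ref{sec:structure} we control that reduction. The outcome, Lemma~\ref{lem:key}, involves only the number of vertices of the set in each node. In Section~\ref{sec:proof} we solve the resulting optimization problem and prove Theorem~\ref{thm:main}.

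Logarithms are natural unless a base is shown, and $x_+=\max(x,0)$. Asymptotic notation refers to $t\to\infty$, and all implied constants are absolute.

\section{Thinned projective planes}\label{sec:planes}

\subsection{Parameters}

Let $t$ be sufficiently large and put
\[ L=\log t,\qquad n=\Bigl\lfloor\frac{t^3}{5000L^2}\Bigr\rfloor,\qquad D=\lceil\log_2n\rceil. \]
The integers $0\le l<D$ are called \emph{levels}. Let
\[ h=\frac7{100},\qquad v=\frac65,\qquad u=\frac{v}{1-h}=\frac{40}{31}. \]
Then $vu^2/2=960/961<1$. Let $m=O(\log L)$ be the least integer with $(vu^2/2)^m\le D^{-25}$, and define
\[ (h_l,\rho_l)=\begin{cases}(h,\ 10u^l)&\text{if }l<m,\\ (D^{-2},\ 10u^mD^6)&\text{if }l\ge m,\end{cases} \]
\[ p_l=\frac{\rho_lL}{t},\qquad A_l=\prod_{a<l}(1-h_a),\qquad \sigma_l=A_l\rho_l,\qquad \tau_l=\frac{2^{-l-1}\rho_l^2}{5000h_l}. \]
Informally, $p_l$ is the edge density at level $l$ before deletions, $h_l$ is the probability of a hit, $\sigma_lL/t$ is the density we can rely on after deletions, and $\tau_lt$ is the size of a class of vertices with a common label. We have
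\begin{align}
&\sigma_l=10v^l, &&\tau_l=\tfrac17(u^2/2)^l &&\text{for }l<m,\label{top}\\
&5v^mD^6\le\sigma_l\le10v^mD^6, &&\tau_l\le2^{m-l}(u^2/2)^mD^{14} &&\text{for }l\ge m.\label{deep}
\end{align}
We also need the auxiliary quantities
\[ \gamma=\frac1{2^m\rho_m},\qquad \xi=\frac{A_D\gamma^2}{L},\qquad k=\lceil L^3\xi^{-2}\rceil,\qquad \eta=k^{-4}. \]
Each of $h_l,\rho_l,A_l,\sigma_l,\gamma,\xi,k,\eta$ lies between $L^{-O(1)}$ and $L^{O(1)}$.

\subsection{The graphs $\Gamma_l$}

Let $q_l$ be the largest prime not exceeding $\sqrt{h_l}/p_l$. By the prime number theorem, each side of the incidence graph of $\mathrm{PG}(2,q_l)$ has size
\[ M_l=q_l^2+q_l+1=(1+o(1))h_l/p_l^2. \]
We shall choose a spanning subgraph $\Gamma_l$ of this incidence graph. By duality, we may refer to the elements of either side as points and to those of the other side as lines.

One of the properties we need concerns small samples of labels. An \emph{array of height $l$} has a row for each level $a<l$ and has $2k$ columns. Each entry in row $a$ is blank or is a vertex of $\Gamma_a$, and the non-blank entries of a row lie on the same side. Each column has a color in $\{0,1,\dots,2k\}$. A pair of columns $i\le k<j$ is \emph{active} if their colors are distinct and non-zero. A row is \emph{generic} for the pair if its entries in columns $i$ and $j$ are non-blank and distinct, and no other entry of the row lies on the line joining them. The pair is \emph{clean} if, in every generic row $a$, its two entries have no common neighbor in $\Gamma_a$.

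\begin{proposition}\label{prop:planes}
The graphs $\Gamma_0,\dots,\Gamma_{D-1}$ can be chosen so that the following hold for every level $l$.
\begin{enumerate}
\item[\rm(i)] Every degree in $\Gamma_l$ is at most $(1+1/L)\sqrt{h_l}\,(q_l+1)$.
\item[\rm(ii)] If $Y$ and $Z$ lie on opposite sides of $\Gamma_l$ and $|Y||Z|\ge L^5q_l^3/\sqrt{h_l}$, then at least $(1-1/L)p_l|Y||Z|$ edges of $\Gamma_l$ join $Y$ to $Z$.
\item[\rm(iii)] An array of height $l$ with $N$ active pairs has at least $A_lN-\xi k^2/2$ clean active pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
Keep each incidence of the $l$th plane with probability $\sqrt{h_l}$, independently for all incidences and all $l$. By the Chernoff bound, (i) holds with high probability.

For (ii), omit the subscript $l$. The second singular value of the incidence matrix is $\sqrt q$, so the number of incidences between $Y$ and $Z$ is at least
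\[ \frac{q+1}{M}|Y||Z|-\sqrt{q|Y||Z|}\ge(1-L^{-2})\frac{|Y||Z|}{q}. \]
The expected number $E$ that are kept is therefore at least $(1-L^{-2})p|Y||Z|$. Both sets have size at least $L^5q/(2\sqrt{h_l})$, so also $E\ge L^5(|Y|+|Z|)/8$. The probability of keeping fewer than $(1-1/(2L))E$ is at most $\exp(-L^3(|Y|+|Z|)/64)$. There are at most $2t^{2(|Y|+|Z|)}$ pairs of sets of given sizes, so (ii) holds with high probability.

For (iii), fix an array. If a row is generic for two different pairs, then these pairs determine different lines in that row. The events that the various pairs are clean are thus independent, and each has probability at least $A_l$. By Hoeffding's inequality, the array violates (iii) with probability at most $\exp(-\xi^2k^2/2)\le\exp(-kL^3/2)$. There are only $\exp(O(kL^2))$ arrays.
\end{proof}

We fix such graphs for the rest of the paper.

\section{The random $K_4$-free graph $G$}\label{sec:graph}

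The vertex set of $G$ is $\{0,\dots,n-1\}$. For $0\le l\le D$, a \emph{node of depth $l$} is the set of vertices in a residue class modulo $2^l$. A node $B$ of depth $l<D$ is the union of two nodes $B_0,B_1$ of depth $l+1$, its \emph{children}. A node of depth $D$ has at most one vertex. Two vertices \emph{split at level $l$} if they lie in different children of a node of depth $l$.

For every vertex $x$ and level $l$, independently choose a \emph{label} $z_l(x)$. It is a uniformly random point of the $l$th plane if the digit of $2^l$ in the binary expansion of $x$ is $0$, and a uniformly random line otherwise.

Suppose $x$ and $y$ split at level $l$. A level $a<l$ is a \emph{hit} for the pair if $z_a(x)$ and $z_a(y)$ are distinct and have a common neighbor in $\Gamma_a$. The pair is \emph{available} if $z_a(x)\ne z_a(y)$ for all $a<l$ and it has at most one hit. It is an edge of $G$ if it is available and $z_l(x)$ is adjacent to $z_l(y)$ in $\Gamma_l$. The following argument is from~\cite{Chen}.

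\begin{lemma}\label{lem:free}
The graph $G$ contains no $K_4$.
\end{lemma}

\begin{proof}
Let $a$ be the first level at which two vertices of a $K_4$ split. If each child receives two vertices, then their labels at level $a$ are two distinct points on two distinct lines, which is impossible. Otherwise one vertex $x$ splits from the other three. At some later level $b$, one of those three, say $y$, splits from the remaining pair. The labels $z_a(x)$ and $z_b(y)$ show that this pair has hits at $a$ and at $b$, so it is not an edge.
\end{proof}

\subsection{Distribution of the labels}

Call a set $T$ of vertices of $\Gamma_a$ \emph{simple} if it is a single vertex, the neighborhood of a vertex, or the set of vertices at distance two from a vertex. In these three cases put $\pi(T)=p_a^2/h_a$, $p_a$ and $h_a$ respectively. By Proposition~\ref{prop:planes}(i), we have $|T|/M_a\le(1+o(1))\pi(T)$. Note also that
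\begin{equation}\label{class}
np_a^2/h_a\le2^{a+1}\tau_at.
\end{equation}

\begin{lemma}\label{lem:labels}
With high probability the following holds for every node $B$, every $j\le3$, all distinct levels $a_1,\dots,a_j$ and all simple sets $T_i$ in $\Gamma_{a_i}$. If $B$ has depth $l$, then the number of $x\in B$ with $z_{a_i}(x)\in T_i$ for all $i$ is at most
\[ (1+o(1))2^{-l}n\,\pi(T_1)\cdots\pi(T_j)+2L^4. \]
\end{lemma}

\begin{proof}
The number is a sum of independent indicators with mean $\mu\le|B|\prod_i|T_i|/M_{a_i}$, and $|B|\le2^{-l}n+1$. By Bernstein's inequality, it exceeds $(1+1/L)\mu+L^4$ with probability at most $e^{-L^3/3}$. There are $t^{O(1)}$ choices to consider.
\end{proof}

\subsection{Pairs of sets with no edge between them}

For $r,s\ge0$ define
\begin{equation}\label{gdef}
g(r,s)=\min_{0\le\theta\le1}\bigl((1-\theta)(r-\theta)_++\theta s\bigr).
\end{equation}
Minimizing the quadratic on $0\le\theta\le\min(r,1)$ gives
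\[ g(r,s)=\begin{cases}rs&\text{if }r+s\le1,\\ \min(r,s)&\text{if }|r-s|\ge1,\\ rs-\frac14(r+s-1)^2&\text{otherwise.}\end{cases} \]
Thus $g$ is symmetric and $g(r,s)\le\min(rs,r,s)$. In each variable it is nondecreasing, concave and $1$-Lipschitz, and it vanishes at $0$.

Let $U$ and $V$ lie in different children of a node of depth $l$. Put
\[ g_l(U,V)=\frac t{\sigma_l}\,g\Bigl(\frac{\sigma_l|U|}t,\frac{\sigma_l|V|}t\Bigr). \]
Deleting a vertex from $U$ or $V$ decreases this quantity by at most one, and
\begin{equation}\label{gupper}
g_l(U,V)\le\min\bigl(|U|,\,|V|,\,\sigma_l|U||V|/t\bigr).
\end{equation}
For non-empty $U$ and $V$, consider the bipartite graphs $F$ of available pairs between them in which vertices of $U$ have degree at most $A_l|V|$ and vertices of $V$ have degree at most $A_l|U|$. Let $\beta(U,V)\in[0,1]$ be the maximum of $e(F)/(A_l|U||V|)$. It depends only on the labels at levels less than $l$.

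\begin{proposition}[Finner~\cite{Fi}]\label{prop:finner}
Let $\kappa\ge1$, and let $f_1,\dots,f_j$ be non-negative functions of a finite family of independent random variables. If each variable is an argument of at most $\kappa$ of the functions, then $\mathbb E\prod_if_i\le\prod_i(\mathbb Ef_i^\kappa)^{1/\kappa}$.
\end{proposition}

\begin{lemma}\label{lem:hole}
There is an absolute constant $C$ with the following property. Let $U$ and $V$ lie in different children of a node of depth $l$ and have sizes between $\gamma t$ and $t$. Given the labels at all levels less than $l$, the probability that no edge of $G$ joins $U$ to $V$ is at most
\[ \exp\bigl(-L\,\beta(U,V)\,g_l(U,V)+C\min(|U|,|V|)\log L\bigr). \]
\end{lemma}

\begin{proof}
Assume $|U|\le|V|$, write $\rho,p,M,A$ for $\rho_l,p_l,M_l,A_l$, and put $\kappa=A|V|$. Let $F$ attain $\beta(U,V)$. For $y\in V$, let $f_y$ be the proportion of the $M$ possible values of $z_l(y)$ that are not adjacent in $\Gamma_l$ to the label of any $F$-neighbor of $y$. Exposing the labels of $U$ first and applying Proposition~\ref{prop:finner}, the probability in question is at most
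\begin{equation}\label{holder}
\mathbb E\prod_{y\in V}f_y\le\prod_{y\in V}(\mathbb Ef_y^\kappa)^{1/\kappa}.
\end{equation}
We claim that if $y$ has degree $d$ in $F$, then
\begin{equation}\label{moment}
\mathbb Ef_y^\kappa\le M\exp\Bigl(-\frac{tL}\rho\,g\Bigl(\frac{\rho d}t,\frac{\rho\kappa}t\Bigr)+O(d\log L)\Bigr).
\end{equation}
Since $f_y$ takes at most $M$ positive values, it suffices to bound $\mathbb P(f_y=t^{-\theta})\,t^{-\theta\kappa}$ by the exponential in (\ref{moment}) for each $\theta\ge0$. For $\theta\ge1$ this follows from $g(r,s)\le s$.

Let $\theta<1$. Expose the $d$ labels one at a time, and let $R$ be the set of possible values of $z_l(y)$ adjacent to none of those exposed so far. Call a step \emph{slow} if the new label has fewer than $(1-1/L)p|R|$ neighbors in $R$. While $|R|\ge Mt^{-\theta}$, Proposition~\ref{prop:planes}(ii) shows that a step is slow with conditional probability at most $L^{O(1)}t^{\theta-1}$. If $f_y=t^{-\theta}$ and exactly $j$ steps are not slow, then $(1-1/L)pj\le\theta L$, so $j\le\theta t/\rho+d/L$. Hence at least $(d-\theta t/\rho)_+-d/L$ steps are slow. Summing over their positions,
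\[ \mathbb P(f_y=t^{-\theta})\,t^{-\theta\kappa}\le\exp\Bigl(-L(1-\theta)\Bigl(d-\frac{\theta t}\rho\Bigr)_+-L\theta\kappa+O(d\log L)\Bigr). \]
By (\ref{gdef}), this proves (\ref{moment}).

As $d\le A|U|$, concavity gives
\[ g\Bigl(\frac{\rho d}t,\frac{\rho\kappa}t\Bigr)\ge\frac d{A|U|}\,g\Bigl(\frac{\sigma_l|U|}t,\frac{\sigma_l|V|}t\Bigr). \]
Substitute this and (\ref{moment}) into (\ref{holder}). The degrees $d$ sum to $\beta(U,V)\kappa|U|$, so the main terms add up to $-L\beta(U,V)g_l(U,V)$. The other terms add up to $A^{-1}\log M+O(|U|\log L)=O(|U|\log L)$.
\end{proof}

\subsection{Counting independent sets}

A \emph{pinned set} is a set $X$ of between $\gamma t$ and $t$ vertices, together with a subset $P\subseteq X$ and, for each $x\in P$, a level $a(x)$ and a vertex $\zeta(x)$ of $\Gamma_{a(x)}$. We require that at most $D\eta^{-3}$ different pairs $(a(x),\zeta(x))$ occur, and we say that $x$ is \emph{pinned at level $a(x)$}. The pinned set is \emph{realized} if $X$ is independent in $G$ and $z_{a(x)}(x)=\zeta(x)$ for all $x\in P$.

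For a node $B$ of depth $l<D$, let $U_B$ and $V_B$ consist of the vertices of $X\cap B_0$ and $X\cap B_1$ that are not pinned at level $l$. Write $g_B=g_l(U_B,V_B)$ and $\beta_B=\beta(U_B,V_B)$, and call $B$ \emph{large} if $|U_B|,|V_B|\ge\gamma t$. Passing from a large node to the child with fewer vertices of $X$ at least halves their number, and leaves at least $\gamma t$ of them. A vertex of $X$ lies in that child for at most $\log_2(1/\gamma)$ large nodes, so
\begin{equation}\label{minsum}
\sum_{B\text{ large}}\min(|U_B|,|V_B|)=O(|X|\log L).
\end{equation}

\begin{proposition}\label{prop:count}
With high probability, every realized pinned set satisfies
\[ 2|P|+\sum_{B\text{ large}}\beta_Bg_B\le2|X|+O\Bigl(\frac{|X|\log^2L}L\Bigr). \]
\end{proposition}

\begin{proof}
Fix a pinned set. Let $\Phi=0$ if it is not realized, and otherwise let
\[ \Phi=\prod_{x\in P}M_{a(x)}\prod_{B\text{ large}}\exp\bigl(L\beta_Bg_B-C\min(|U_B|,|V_B|)\log L\bigr). \]
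Expose the levels in increasing order. At level $l$, the conditions imposed by the pins and by the different large nodes of depth $l$ involve disjoint sets of labels, and the corresponding numbers $\beta_B$ are already known. Lemma~\ref{lem:hole} therefore gives $\mathbb E\Phi\le1$.

The number of pinned sets with $|X|=s$ is at most
\[ \binom ns\,e^{L^{O(1)}}(D\eta^{-3}+1)^s\le\exp(2sL+O(s\log L)). \]
By Markov's inequality and a union bound, with high probability every pinned set has $\log\Phi\le2|X|L+O(|X|\log L)$. Now use (\ref{minsum}) and $\log M_a=2L-O(\log L)$.
\end{proof}

\section{The structure of an independent set}\label{sec:structure}

Fix labels for which the conclusions of Lemma~\ref{lem:labels} and Proposition~\ref{prop:count} hold. From now on we suppose, for a contradiction, that $G$ has an independent set $S$ of size $t$.

\subsection{Heavy points and lines}

Let $B$ be a node of depth $a+1$. The labels of its vertices at level $a$ lie on one side of the plane, and we call them points. A point is \emph{heavy} for $B$ if it is the label of at least $\eta^3t$ vertices of $S\cap B$. A line is \emph{heavy} for $B$ if at least $\eta t$ vertices of $S\cap B$ have labels that lie on it and are not heavy. A vertex $x\in S\cap B$ is \emph{heavy at level $a$} if $z_a(x)$ is heavy. If $z_a(x)$ is not heavy but is adjacent in $\Gamma_a$ to a heavy line, then $x$ is \emph{marked at level $a$} by that line.

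Summing over the nodes of one depth, there are at most $\eta^{-3}$ heavy points. There are also at most $2/\eta$ heavy lines. Indeed, two lines meet in one point, so any $j\le2/\eta+1$ heavy lines for $B$ account for at least $j\eta t-\binom j2\eta^3t>j\eta t/2$ vertices of $S\cap B$.

Suppose $x,y\in S$ split at level $l$. A level $a<l$ is \emph{critical} for the pair if one of the two is heavy at level $a$, or if both are marked at level $a$ by the same line. The pair is \emph{free} if it has no common heavy label at a level less than $l$, and at most one of its critical levels is a hit.

\begin{lemma}\label{lem:open}
Let $U,V\subseteq S$ lie in different children of a node of depth $l$, with $|U|,|V|\ge\gamma t$. Color $U\cup V$ so that every pair in $U\times V$ with different colors is free, and let $N$ be the number of pairs in $U\times V$ with equal colors. Then
\[ \beta(U,V)\ge1-\frac N{|U||V|}-\frac2L. \]
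\end{lemma}

\begin{proof}
For $U'\subseteq U$ and $V'\subseteq V$, let $b(U',V')$ count the pairs in $U'\times V'$ with different colors, and let $e(U',V')$ count the available pairs. We first show that
\begin{equation}\label{regular}
e(U',V')\ge A_l\,b(U',V')-\xi t^2.
\end{equation}
Choose $x_1,\dots,x_{2k}$ independently and uniformly from $S$, and form an array of height $l$ as follows. If $i\le k$ and $x_i\in U'$, or $i>k$ and $x_i\in V'$, then column $i$ lists the labels of $x_i$, with heavy labels replaced by blanks. It has the color of $x_i$, after renaming the colors that occur as elements of $\{1,\dots,2k\}$. All other columns are blank and have color $0$.

Let $\mathcal E$ be the following event: whenever columns $i\le k<j$ are both non-blank in a row, their entries are distinct, and the line joining them either is heavy or contains no other entry of the row. By the definition of heavy points and lines, $\mathcal E$ fails with probability at most $k^2D(\eta^3+2k\eta)\le\xi/2$.

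Suppose $\mathcal E$ holds and $(i,j)$ is a clean active pair. Then $x_i,x_j$ is a free pair, and its labels are distinct at every level less than $l$. At a level that is not critical, either the line joining the two labels is heavy and does not mark both vertices, or the row is generic. In both cases the level is not a hit. So $x_i,x_j$ is available. Taking expectations in Proposition~\ref{prop:planes}(iii) and dividing by $k^2/t^2$ gives (\ref{regular}).

By the max-flow min-cut theorem, the largest graph $F$ in the definition of $\beta(U,V)$ has
\[ \min_{U',V'}\Bigl(\lfloor A_l|V|\rfloor\,|U\setminus U'|+\lfloor A_l|U|\rfloor\,|V\setminus V'|+e(U',V')\Bigr) \]
edges. By (\ref{regular}), this is at least $A_l\,b(U,V)-\xi t^2-t$. The lemma follows because $\xi t^2+t\le2A_l|U||V|/L$.
\end{proof}

\subsection{Separating the heavy vertices}

At most $D(2/\eta)^2\eta^3t=o(t)$ vertices are marked by two lines at the same level. Now consider the vertices that are marked at three levels, or are heavy at one level and heavy or marked at another. They lie in $L^{O(1)}$ sets as in Lemma~\ref{lem:labels} with $\pi(T_1)\cdots\pi(T_j)\le t^{-3}L^{O(1)}$, so there are $L^{O(1)}$ of them. Remove all these vertices from $S$, and call the remaining set $S'$. The terms heavy, marked, critical and free still refer to $S$. Each vertex of $S'$ is of one of two kinds:
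\begin{itemize}
\item it is heavy at exactly one level and is never marked;
\item it is never heavy, and is marked at most twice, at different levels.
\end{itemize}
Let $H_a$ be the set of vertices of $S'$ that are heavy at level $a$, and let $H=\bigcup_aH_a$. There are at most $D\eta^{-3}$ heavy points in all. By Lemma~\ref{lem:labels}, we can therefore choose $m'=O(\log L)$ so that $H_a$ is empty for $a\ge m'$, and each node of depth $m'$ contains at most $t/L$ vertices of $H$.

Two vertices of $H$ \emph{clash} if they form a free pair and split at a level at which neither is heavy. Put $\delta=L^{-1/5}$.

\begin{lemma}\label{lem:clash}
There are no sets $Y,Z\subseteq H$, each of size at least $\delta t$, such that every vertex of $Y$ clashes with every vertex of $Z$.
\end{lemma}

\begin{proof}
Suppose there are. At most $|Y|t/L\le|Y||Z|/2$ pairs in $Y\times Z$ split at a level $m'$ or later. So at least $|Y||Z|/(2m')$ pairs split at a single level $l$. Their number is $\sum_B|Y\cap B||Z\cap B'|$, where $B$ ranges over the nodes of depth $l+1$ and $B'$ is the sibling of $B$. Hence some $B$ has
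\[ \min(|Y\cap B|,|Z\cap B'|)\ge\frac{|Y||Z|}{2m'(|Y|+|Z|)}\ge\frac{\delta t}{4m'}. \]
Choose $U\subseteq Y\cap B$ and $V\subseteq Z\cap B'$ of size $s=\lceil tL^{-1/4}\rceil$. Coloring $U$ and $V$ with two different colors, Lemma~\ref{lem:open} gives $\beta(U,V)\ge1/2$. Since $g(r,r)\ge\min(r^2,r/2)$, we also have $g_l(U,V)\ge s^2/t$.

Pin each vertex of $X=U\cup V$ to its heavy label. None is pinned at level $l$, and $P=X$. Proposition~\ref{prop:count} now gives $s^2/t=O(s\log^2L/L)$, which is false.
\end{proof}

We use Lemma~\ref{lem:clash} also in the following form. If vertices from different members of a family of disjoint subsets of $H$ always clash, then all but at most $3\delta t$ vertices of their union lie in one member. Otherwise the family could be divided into two parts with at least $\delta t$ vertices each.

\begin{lemma}\label{lem:clean}
There is a set $X\subseteq S'$ with $|X|\ge0.986t$ such that, whenever $a<b$, no node of depth $b+1$ meets both $X\cap H_a$ and $X\cap H_b$.
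\end{lemma}

\begin{proof}
We delete vertices from $S'$, and we write $H_a$ for the part of that set which remains. Note that $\delta m't=o(t)$. Let $b$ be the largest level with $|H_b|\ge12\delta t$, and delete $H_a$ for all $a>b$. If there is no such level, delete all of $H$ and stop.

Vertices of $H_b$ in different nodes of depth $b$ clash. So after deleting at most $3\delta t$ vertices, $H_b$ lies in one node $B$ of depth $b$ and has size at least $9\delta t$. For $a<b$, let $B^a$ be the node of depth $a+1$ that is disjoint from $B$ and whose parent contains $B$. A vertex of $H_a$ outside $B\cup B^a$ clashes with all of $H_b$. There are fewer than $\delta t$ such vertices, and we delete them.

Let $B'$ be a child of $B$. For $a\le b$, vertices of $H_a\cap B'$ with different labels at level $a$ clash. After deleting at most $3\delta t$ vertices for each $a$, all of $H_a\cap B'$ has one label $\zeta_a$ at level $a$. Let $b'\le b$ be the largest level with $|H_{b'}\cap B'|\ge\delta t$, and delete $H_a\cap B'$ for all $a>b'$, or for all $a$ if there is no such level. For at least one of the two children we have $b'=b$.

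Let $a<b'$ and $x\in H_a\cap B'$. If $z_{b'}(x)$ is not at distance two from $\zeta_{b'}$ in $\Gamma_{b'}$, then $x$ clashes with all of $H_{b'}\cap B'$. Fewer than $\delta t$ vertices $x$ are of this kind. By Lemma~\ref{lem:labels} and (\ref{class}), the others number at most $(1+o(1))h\,2^{a-b}\tau_at+2L^4$. Delete $H_a\cap B'$ for all $a<b'$.

Let $X$ be the set that remains. Its heavy vertices lie in the nodes $B^a$, where they belong to $H_a$; in one child of $B$, where they belong to $H_b$; and in the other child, where they belong to a single $H_{b'}$ with $b'\le b$. This gives the required property, since a node of depth $b'+1$ containing that other child misses $B^a$ for every $a\le b'$.

By (\ref{top}) and (\ref{deep}), the proportion of $S$ deleted is at most
\[ o(1)+2h\sum_{a<b}2^{a-b}\tau_a\le o(1)+\frac{2h}7\cdot\frac{(u^2/2)^b-2^{-b}}{u^2-1}. \]
Here $u^2/2=800/961$, so $(u^2/2)^b-2^{-b}\le0.46$ for every integer $b\ge0$; the maximum is at $b=3$. As $u^2-1=639/961$, the last term is less than $0.0139$.
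\end{proof}

\subsection{Paying for the missing edges}

Fix $X$ as in Lemma~\ref{lem:clean}. For $Y\subseteq X$ and a node $B$ of depth $l<D$, put
\[ g(B,Y)=g_l(Y\cap B_0,Y\cap B_1). \]
A heavy vertex contributes $2$ to the left side of Proposition~\ref{prop:count}. In the next proof, one unit replaces its share of $g(B,Y)$ at the level where it is pinned. The other unit covers almost all the cost that is lost because it is not adjacent to the vertices with the same label.

\begin{lemma}\label{lem:key}
Every $Y\subseteq X$ with $|Y|\ge\gamma t$ satisfies
\[ \sum_B\bigl(g(B,Y)-\gamma t\bigr)_+\le\Bigl(\frac{29}{14}+o(1)\Bigr)|Y|, \]
where the sum is over all nodes of depth less than $D$.
\end{lemma}

\begin{proof}
Give two vertices of $Y$ the same color if, for some $b$, they lie in the same node of depth $b+1$ and either
\begin{itemize}
\item both are heavy at level $b$, with the same label, or
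\item both are marked by the same line at level $b$ and by the same line at some level $a<b$.
\end{itemize}
All other vertices receive colors of their own. Two vertices of different colors have no common heavy label before they split. By Lemma~\ref{lem:clean} and the description of $S'$, they also have at most one critical level. So they form a free pair.

Let $P=Y\cap H$, and pin each vertex of $P$ to its heavy label. This is a realized pinned set. For a node $B$ of depth $l$, let $p(B)$ be the number of its vertices pinned at level $l$, and let $N(B)$ be the number of pairs in $U_B\times V_B$ with equal colors. Then $g(B,Y)\le g_B+p(B)$. If $B$ is not large, then $g_B\le\gamma t$. If $B$ is large, then Lemma~\ref{lem:open} and (\ref{gupper}) give
\[ g_B\le\beta_Bg_B+\frac{\sigma_lN(B)}t+\frac2L\min(|U_B|,|V_B|). \]
Now $\sum_Bp(B)=|P|$. Writing $l(B)$ for the depth of $B$, Proposition~\ref{prop:count} and (\ref{minsum}) yield
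\begin{equation}\label{almost}
\sum_B\bigl(g(B,Y)-\gamma t\bigr)_+\le(2+o(1))|Y|-|P|+\sum_B\frac{\sigma_{l(B)}N(B)}t.
\end{equation}

Divide each pair's contribution to the last sum equally between its two vertices. Let $x\in H_b$. By Lemma~\ref{lem:labels} and (\ref{class}), at most $(1+o(1))2^{b-l}\tau_bt+2L^4$ vertices of its color split from $x$ at level $l>b$, and none split from it earlier. So the share of $x$ is at most $(1+o(1))K_b+o(1)$, where
\[ K_b=\frac{\tau_b}2\sum_{l>b}2^{b-l}\sigma_l. \]
By (\ref{top}), (\ref{deep}) and the choice of $m$, the terms with $l\ge m$ contribute $O(D^{-5})$ to $K_b$. Hence $K_b=o(1)$ for $b\ge m$, while for $b<m$
\[ K_b\le\frac57\Bigl(\frac{vu^2}2\Bigr)^b\sum_{j\ge1}\Bigl(\frac v2\Bigr)^j+o(1)\le\frac{15}{14}+o(1). \]
If $x$ is marked at levels $a<b$, the same calculation applies with $p_ap_b$ in place of $p_b^2/h_b$. This multiplies the bound by $h_b\rho_a/\rho_b$, which is at most $1$, and is at most $h/u$ when $b<m$. Since $\frac{15}{14}\cdot\frac hu<\frac1{14}$, the share of $x$ is at most $\frac1{14}+o(1)$. All other vertices have share zero. So the last sum in (\ref{almost}) is at most $|P|+(\frac1{14}+o(1))|Y|$.
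\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We show that no distribution of $0.986t$ vertices over the tree satisfies Lemma~\ref{lem:key}.

\subsection{The deep nodes}

\begin{lemma}\label{lem:deep}
Every node $B$ of depth $m$ satisfies $|X\cap B|\le t/(v^mD)$.
\end{lemma}

\begin{proof}
Let $Y=X\cap B$ and $T=t/(5v^mD^6)$. Then $\gamma t=o(T)$, so we may assume $|Y|\ge\gamma t$. Call a node \emph{balanced} if both children contain at least $T$ vertices of $Y$. At each node, designate a child with the fewest vertices of $Y$. For $x\in Y$, let $j(x)$ be the number of balanced nodes whose designated child contains $x$.

A balanced node $B'$ has depth $l\ge m$, so $\sigma_lT/t\ge1$. We have $g(r,r)\ge3r/4$ for $r\ge1$. Hence, if its designated child contains $s$ vertices of $Y$, then $g(B',Y)-\gamma t\ge2s/3$. Lemma~\ref{lem:key} now gives $\sum_xj(x)\le4|Y|$.

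For a node $B'$ of depth $D-i$, consider $\sum_{x\in Y\cap B'}D^{-j(x)}$, where now $j(x)$ counts only $B'$ and its descendants. We show by induction on $i$ that this sum is at most $(i+1)T(1+1/D)^i$. This is clear for $i=0$. In the inductive step, the designated child contributes at most $T$ if $B'$ is not balanced, and at most $1/D$ times the inductive bound if it is. The other child contributes at most the inductive bound, and the claim follows.

By convexity, $|Y|D^{-4}\le\sum_xD^{-j(x)}\le3DT$. So $|Y|\le3D^5T\le t/(v^mD)$.
\end{proof}

\subsection{An optimization problem on the tree}

For a node $B$ of depth $l\le m$, put $s_B=|X\cap B|/t$ and $c_l=10v^l$. Define $C_B=c_ms_B^2$ if $l=m$, and
\[ C_B=C_{B_0}+C_{B_1}+\frac{g(c_ls_{B_0},c_ls_{B_1})}{c_l}\qquad\text{if }l<m. \]

\begin{lemma}\label{lem:opt}
The node $O$ of depth $0$ satisfies $C_O\ge\frac{11}4s_O-\frac23$.
\end{lemma}

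\begin{proof}
Define $\varphi$ on $[0,\frac{11}4]$ by
\[ \varphi(\lambda)=\begin{cases}\frac25\lambda^2+\frac15(\lambda-\frac{23}{20})_+^2&\text{if }\lambda\le\frac74,\\[3pt] 5\varphi(\lambda-1)+\frac{43}{250}&\text{if }\lambda\ge\frac74.\end{cases} \]
Both formulas give $\varphi(\frac74)=1.297$, and $\varphi(\frac{11}4)=6.657<\frac{20}3$. The function $\varphi$ is convex and is at least $\frac25\lambda^2$. Where it is defined, $\varphi''$ is at most $\frac65$ to the left of $\frac74$ and at least $4$ to the right.

For $B$ of depth $l$, let $\Psi_B(\lambda)=c_l(\lambda s_B-C_B)$. We prove by induction from depth $m$ upwards that
\begin{equation}\label{dual}
\Psi_B(\lambda)\le\tfrac25\lambda^2\quad\text{for }0\le\lambda\le\tfrac54,\qquad\Psi_B(\lambda)\le\varphi(\lambda)\quad\text{for }0\le\lambda\le\tfrac{11}4.
\end{equation}
The case $B=O$, $\lambda=\frac{11}4$ is the lemma. At depth $m$ we have $\Psi_B(\lambda)\le\lambda^2/4$, so (\ref{dual}) holds.

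Let $l<m$ and $0<y\le1$. By concavity in each variable and by (\ref{gdef}), for any $r,s\ge0$ there is $\theta\in[0,1]$ with
\[ g(r,s)\ge y^2g(r/y,s/y)\ge y(1-\theta)r+y\theta s-y^2\theta(1-\theta). \]
Since $c_l/c_{l+1}=\frac56$, it follows that for some $\theta\in[0,1]$,
\begin{equation}\label{recursion}
\Psi_B(\lambda)\le\tfrac56\Psi_{B_0}\bigl(\lambda-y(1-\theta)\bigr)+\tfrac56\Psi_{B_1}(\lambda-y\theta)+y^2\theta(1-\theta).
\end{equation}

\medskip\noindent\textbf{Case 1.} $0\le\lambda\le\frac54$. The bound is trivial for $\lambda=0$. Otherwise take $y=\frac45\lambda$ and write $\theta=\frac12+d$. By induction, the right side of (\ref{recursion}) is at most
\[ \tfrac23\bigl(\lambda-\tfrac y2\bigr)^2+\tfrac14y^2-\tfrac13y^2d^2\le\tfrac25\lambda^2. \]

\medskip\noindent\textbf{Case 2.} $\frac54\le\lambda\le\frac{11}4$. Take $y=1$. It suffices to prove $F(\theta)\le\varphi(\lambda)$ for $0\le\theta\le\frac12$, where
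\[ F(\theta)=\tfrac56\varphi(\lambda-1+\theta)+\tfrac56\varphi(\lambda-\theta)+\theta(1-\theta) \]
is symmetric about $\frac12$. On the part of $[0,\frac12]$ where $\lambda-\theta\ge\frac74$, the function $F$ is convex. On the part where $\lambda-\theta\le\frac74$, it is concave and, by symmetry, nondecreasing. So the maximum is attained at $\theta=\frac12$, or possibly at $\theta=0$ when $\lambda\ge\frac74$. In the latter case $5\varphi(\lambda-1)\le\varphi(\lambda)$, so $F(0)\le\varphi(\lambda)$.

It remains to check that $\Delta(\lambda)=\varphi(\lambda)-\frac53\varphi(\lambda-\frac12)-\frac14$ is non-negative. On $[\frac54,\frac74]$,
\[ \Delta(\lambda)=\tfrac15\bigl(\lambda-\tfrac{23}{20}\bigr)^2-\tfrac4{15}\bigl(\lambda-\tfrac54\bigr)^2-\tfrac13\bigl(\lambda-\tfrac{33}{20}\bigr)_+^2, \]
which is concave and equals $\frac1{500}$ at both ends. On $[\frac74,\frac94]$ the function $\Delta$ is increasing, because $\varphi'(\lambda)\ge3$ and $\varphi'(\lambda-\frac12)\le\frac{41}{25}$ in the interior. On $[\frac94,\frac{11}4]$,
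\[ \Delta(\lambda)=5\Delta(\lambda-1)+1-\tfrac23\cdot\tfrac{43}{250}>0.\qedhere \]
\end{proof}

\subsection{Completing the proof}

Let $s=s_O=|X|/t$, so that $0.986\le s\le1$. By Lemma~\ref{lem:deep}, the nodes of depth $m$ contribute at most $10s/D=o(1)$ to $C_O$. For $l<m$ we have $c_l=\sigma_l$, so each of the fewer than $2^m$ nodes $B$ of smaller depth contributes $g(B,X)/t$. Since $2^m\gamma=o(1)$, Lemmas~\ref{lem:key} and~\ref{lem:opt} give
\[ \frac{11}4s-\frac23\le C_O\le\frac{29}{14}s+o(1). \]
Hence $s\le\frac{56}{57}+o(1)<0.983$, a contradiction.

So, with high probability, $G$ has no independent set of size $t$. By Lemma~\ref{lem:free} it has no $K_4$. Therefore $r(4,t)\ge n+1\ge t^3/(5000\log^2t)$, which proves Theorem~\ref{thm:main}. \hfill$\Box$

\section{Concluding remarks}\label{sec:remarks}

$\bullet$ \textbf{The independence number of $G$.} Fix $j$. For each $l<j$, take the vertices congruent to $2^l$ modulo $2^{l+1}$ that have some prescribed label at level $l$. This class is independent, and with high probability it has $(1+o(1))\tau_lt$ vertices. By Lemma~\ref{lem:labels}, only $o(t)$ vertices in the later classes have a neighbor in it. Since $\sum_{l\ge0}\frac17(u^2/2)^l=961/1127>0.85$, with high probability
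\[ 0.85t\le\alpha(G)<t. \]
No sharper analysis of this graph can therefore improve the constant in Theorem~\ref{thm:main} by more than a factor $1.7$.

\bigskip\noindent
$\bullet$ \textbf{The leading constant.} The following calculation is only a heuristic. If a $K_4$-free graph on $n$ vertices behaved like a random graph of density $p$, then its independence number would be about $2p^{-1}\log(np)$. The common neighborhood of an edge would be an independent set of size about $np^2$. Setting both equal to $t$ gives $n\approx t^3/(16\log^2t)$. The corresponding calculation for triangles gives the constant $1/2$ attained in~\cite{HHKP}. We have not been able to settle the following.

\begin{problem}
Is $r(4,t)\ge(\frac1{16}-o(1))\,t^3/\log^2t$?
\end{problem}

\bigskip\noindent
$\bullet$ \textbf{Larger cliques.} For $s\ge5$ the order of $r(s,t)$ remains open. The best lower bound, due to Davis (see~\cite[Section 1]{Chen}), is smaller than the upper bound by a factor of order $(\log\log t)^{s-2}$. Our proof does not address this gap. It relies on the fact that two points lie on a unique line, so that the deletion of a single pair can exclude a whole family of cliques. In higher dimension two points lie in many hyperplanes.

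\end{document}
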